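\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}

\def\p{\mathbb{P}}
\def\e{\mathbb{E}}
\def\R{\mathbb{R}}
\def\cN{\mathcal{N}}
\def\eps{\varepsilon}
\numberwithin{equation}{section}

\title[Density of the supremum at small levels and large times]
{The density of the supremum of a L\'evy process at small levels and large times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f_t$ be the density of the supremum of a L\'evy process on $[0,t]$, let $h$ be the renewal function of its upward ladder height process and let $N$ be the tail of the lifetime of its excursions from the supremum. For all non-monotone processes with bounded transition densities, we determine the behaviour of $f_t(x)$ as $x\to0$, with a relative error which is uniform in $t\ge t_0$. It is given by $N(t)h'(x)$ when $h(x)/h'(x)\to0$, and involves an explicit second term otherwise. The first formula is extended to a class of processes with unbounded densities. We also show that, as soon as one transition density is bounded, $f_t(x)/N(t)$ converges to an explicit limit as $t\to\infty$. Neither Spitzer's condition nor any assumption on moments or tails is needed. Examples show that absolute continuity alone is not sufficient for these results.
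\end{abstract}

\maketitle

\section{Introduction}

The law of the supremum $\overline X_t=\sup_{s\le t}X_s$ of a real L\'evy process $X$ governs ruin probabilities, busy periods and other first passage problems. It is explicit for very few processes, so that one looks for estimates and asymptotic formulas. General bounds for its distribution function are given in \cite{kmr}, and its absolute continuity is characterized in \cite{ch}. For stable processes, the behaviour of its density $f_t$ was found by Doney and Savov \cite{dsa}.

The general case was taken up by Chaumont and Ma{\l}ecki \cite{cm}, whose results we quote from the arXiv version. Let $h$ be the renewal function of the upward ladder height process, and let $N(t)$ be the It\^o measure of the excursions from the supremum which last longer than $t$. For processes with bounded and positive transition densities, the main theorem of \cite{cm} states that
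\begin{equation}\label{old}
\lim_{x\to0+}\frac{f_t(x)}{h'(x)}=N(t)\,,
\end{equation}
uniformly in $t\ge t_0>0$. Under Spitzer's condition $\p(X_t>0)\to\rho\in(0,1)$, it is also proved there that $f_t(x)/N(t)\to h'(x)$ as $t\to\infty$, and that $f_t(x)$ is comparable to $N(t)h'(x)$ for $x\le x_0$ and $t\ge t_0$. The sequel \cite{cm2} deals with small times and large levels.

Large times have also been studied in \cite{gn}, and in \cite{dr} for processes attracted to a stable law. In the presence of a drift, several classes of random walks are treated in \cite{bd}. Denisov and Shneer \cite{ds} proved that $\p(\overline X_t\le x)\sim V(x)\p(X_t\le0)/t$ for a function $V$, provided that $\p(X_t\le 0)/t$ is convolution equivalent and that $\p(X_t\le y)/\p(X_t\le0)$ has an exponential limit. They checked these conditions for various families of tails. Recent local results for heavy tailed processes can be found in \cite{cwx,wx}. All these works rely on some regularity at infinity.

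In this paper we describe $f_t(x)$, both as $x\to0$ and as $t\to\infty$, for every non-monotone process with bounded densities. At $0$, we replace the absolute error in (\ref{old}) by a relative error which is uniform in $t\ge t_0$. We also find the exact range of validity of (\ref{old}). It turns out that this formula fails for some non-symmetric processes satisfying the assumptions of \cite{cm}, and we give the missing term. On the other hand, it holds for processes with unbounded densities such as the variance gamma process. At infinity, we prove that $f_t(x)/N(t)$ converges whenever one transition density is bounded, whether the process oscillates or drifts and whatever its tails are. The limit is $h'(x)$, unless $X$ drifts to $+\infty$ and has a negative exponential moment. Spitzer's condition is removed from the two-sided estimates as well.

Section \ref{prelim} fixes the notation and contains an inequality for the entrance law on which all our arguments rest. The results are stated in Section \ref{main} and proved in Section \ref{proofs}.

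\section{Preliminaries}\label{prelim}

Let $X$ be a real L\'evy process starting from $0$, with characteristic exponent $\Psi$ and L\'evy measure $\nu$. We always assume the first of the following conditions. The other two will be mentioned when they are needed.
\begin{itemize}
\item[$(H_0)$] Neither $X$ nor $-X$ is a subordinator, and $X_t$ has a density $p_t$ for all $t>0$.
\item[$(H_1)$] $p_t$ is bounded for all $t>0$.
\item[$(H_1')$] $p_t$ is bounded for some $t>0$.
\end{itemize}
We take $p_t(y)$ jointly measurable. By Plancherel's theorem, $(H_1')$ holds if and only if $e^{-t_1\Psi}$ is integrable for some $t_1>0$. Then we take $p$ bounded and continuous on $[t_1,\infty)\times\R$. Under $(H_1)$, this holds for every $t_1>0$. The function
\[\varrho(t)=\p(X_t<0)\]
is positive and continuous on $(0,\infty)$, and $\varrho(s)\varrho(t)\le\varrho(s+t)$.

We follow the notation of \cite{cm} and refer to \cite{be}, Chap.~VI, for fluctuation theory. Let $n$ and $n^*$ be the excursion measures of $X$ reflected at its supremum and at its infimum, let $\zeta$ be the lifetime, and let $q_t^*(dx)=n^*(X_t\in dx,\,t<\zeta)$. The drifts of the upward and downward ladder time processes are ${\tt d}$ and ${\tt d}^*$. We have ${\tt d}=0$ if and only if $(-\infty,0)$ is regular. Set
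\[N(t)=n(t<\zeta)\,,\qquad \cN(du)={\tt d}\,\delta_0(du)+N(u)\,du\,.\]
Let $g(ds,dx)$ be the renewal measure of the upward ladder process (time and height) and $h(x)=g([0,\infty)\times[0,x])$. Local times are normalized so that the Laplace exponent of this process is given by Fristedt's formula
\[\kappa(\alpha,\beta)=\exp\int_0^\infty\frac{dt}t\int_0^\infty(e^{-t}-e^{-\alpha t-\beta x})p_t(x)\,dx\,.\]
The Laplace transforms of $g$ and $\cN$ are $1/\kappa(\alpha,\beta)$ and $\kappa(\alpha,0)/\alpha$. By Lemma 1 and Corollary 3 of \cite{ch},
\begin{align}
g(ds,dx)&={\tt d}^*\delta_{(0,0)}(ds,dx)+q_s^*(dx)\,ds\,,\label{g}\\
\p(\overline X_t\in dx)&={\tt d}^*N(t)\,\delta_0(dx)+\int_{[0,t)}q^*_{t-u}(dx)\,\cN(du)\,.\label{law}
\end{align}

Differentiating the two Laplace transforms in $\alpha$ shows that $q_t^*(dx)$ has a density $q_t^*(x)$ and that
\begin{align}
t\,q_t^*(x)&=\int_{[0,t)\times[0,x]}p_{t-s}(x-z)\,g(ds,dz)\,,\label{ac}\\
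t\,N(t)&=\int_{[0,t)}\varrho(t-u)\,\cN(du)\,.\label{acN}
\end{align}
Identity (\ref{ac}) is due to Alili and Chaumont \cite{ac}, see Theorem 2.1 of \cite{cm2}. These relations are first obtained for almost every $t$. They hold for all $t>0$, since both sides are right-continuous in $t$, after integration against a bounded continuous function of $x$ in the case of (\ref{ac}). It follows from (\ref{acN}) that the nonincreasing function $N$ is positive and continuous on $(0,\infty)$.

We take (\ref{ac}) as the definition of $q_t^*(x)$. Then the densities on $(0,\infty)$ of $\overline X_t$ and of $dh$ are
\begin{equation}\label{f}
f_t(x)=\int_{[0,t)}q^*_{t-u}(x)\,\cN(du)\,,\qquad h'(x)=\int_0^\infty q_s^*(x)\,ds\,.
\end{equation}
Since $\kappa(1,0)=1$, we have
\begin{equation}\label{lap}
\int_0^\infty e^{-t}f_t(x)\,dt=\int_0^\infty e^{-s}q_s^*(x)\,ds\le h'(x)\,.
\end{equation}
We write $(m*dh)(x)=\int_{[0,x]}m(x-z)\,dh(z)$, where $dh$ has mass ${\tt d}^*$ at $0$.

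Inequalities between densities are meant to hold for almost every $x$, for each value of the time parameters. Limits and uniform limits are understood accordingly. Under $(H_1)$ this precaution is unnecessary, and all our results hold at every $x$ such that $h'(x)<\infty$, see the remark after the next lemma.

Identity (\ref{ac}) involves $p_r$ for small $r$, which is difficult to control. The lemma shows that these values can be discarded at an explicit cost.

\begin{lemma}\label{key}
For all $0<u<t$,
\begin{align}
u\,q_t^*(x)&\le\int_{[0,u]\times[0,x]}p_{t-s}(x-z)\,g(ds,dz)\le t\,q_t^*(x)\,,\label{keyq}\\
u\,N(t)&\le\int_{[0,u]}\varrho(t-s)\,\cN(ds)\le t\,N(t)\,.\label{keyN}
\end{align}
\end{lemma}

\begin{proof}
The upper bounds are clear. Let $\mu_r$ be the restriction to $(0,\infty)$ of the law of $X_r$, so that $\mu_r*\mu_{r'}\le\mu_{r+r'}$. Fix a Borel set $A$ and put
\[F(u)=\int_{[0,u]\times[0,\infty)}\mu_{t-s}(A-z)\,g(ds,dz)\,,\qquad 0<u<t\,.\]
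By (\ref{g}), $F$ is absolutely continuous and $F'(u)=(q_u^**\mu_{t-u})(A)$. By (\ref{ac}),
\[uF'(u)=\int_{[0,u)\times[0,\infty)}(\mu_{u-s}*\mu_{t-u})(A-z)\,g(ds,dz)\le F(u)\,.\]
Hence $F(u)/u$ is nonincreasing. Its limit as $u\uparrow t$ is $q_t^*(A)$, which proves (\ref{keyq}). The proof of (\ref{keyN}) is the same, with $\cN$, $\varrho$ and (\ref{acN}) in place of $g$, $\mu$ and (\ref{ac}).
\end{proof}

Under $(H_1)$, the middle term of (\ref{keyq}) is continuous in $x>0$, and (\ref{keyq}) shows that it converges locally uniformly as $u\uparrow t$. So $q_t^*$ is continuous, it is the version used in \cite{cm}, and (\ref{keyq}) holds for every $x>0$. The proofs below then apply pointwise.

\section{Main results}\label{main}

We begin with the behaviour at $0$ when the densities are bounded.

\begin{theorem}\label{T1}
Assume $(H_1)$ and let $t_0>0$.
\begin{enumerate}
\item If $h(x)/h'(x)\to0$ as $x\to0+$, then
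\begin{equation}\label{rel}
\lim_{x\to0+}\,\sup_{t\ge t_0}\left|\frac{f_t(x)}{N(t)h'(x)}-1\right|=0\,.
\end{equation}
\item Otherwise, $J:=\int_0^\infty s^{-1}p_s(0)\,ds$ is finite and
\begin{equation}\label{rel2}
\lim_{x\to0+}\,\sup_{t\ge t_0}\left|\frac{f_t(x)}{N(t)h'(x)}-1-\gamma(t)\frac{h(x)}{h'(x)}\right|=0\,,
\end{equation}
where
\[\gamma(t)=\frac1{N(t)}\int_{[0,t)}\frac{p_{t-u}(0)}{t-u}\,\cN(du)-J\,.\]
\end{enumerate}
When $(-\infty,0)$ is regular, $(\ref{old})$ holds for all $t>0$ if and only if $h(x)/h'(x)\to0$.
\end{theorem}

\noindent Since $N(t)$ may tend to $0$, even exponentially fast, (\ref{rel}) is stronger than the uniform convergence in (\ref{old}). The first case occurs whenever $J=\infty$, and in particular for symmetric and for strictly stable processes. In \cite{cm}, the equality $J=\infty$ is derived from the monotonicity of $s\mapsto p_s(0)$. This monotonicity is true for symmetric processes but not in general, and the second case does occur.

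\begin{proposition}\label{P1}
Let $X=Z-S$, where $S$ is a stable subordinator of index $1/2$ and $Z$ is an independent compound Poisson process with rate $1$ and standard exponential jumps. Then $(H_1)$ holds, and $\limsup_{x\to0+}f_t(x)/h'(x)<N(t)$ for all small $t$.
\end{proposition}

For unbounded densities, the condition $h/h'\to0$ is replaced by the following one, to which it reduces under $(H_1)$.
\begin{itemize}
\item[$(D)$] For all $0<s_1<s_2$, there is a Borel function $m$ such that $p_s\le m$ on $(0,1)$ for all $s\in[s_1,s_2]$, and $(m*dh)(x)=o(h'(x))$ as $x\to0+$.
\end{itemize}

\begin{theorem}\label{T2}
If $(H_1')$ and $(D)$ are satisfied, then $(\ref{rel})$ holds for all $t_0>0$. Conversely, if $(-\infty,0)$ is regular and $(\ref{rel})$ holds for all $t_0>0$, then for all $\delta>0$,
\[(v_\delta*dh)(x)=o(h'(x))\,,\qquad\mbox{where }\ v_\delta(y)=\int_\delta^\infty p_s(y)\,\frac{ds}s\,.\]
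\end{theorem}

\noindent The necessary condition is $(D)$ with an average over time in place of a supremum. We do not claim that the two are equivalent.

Condition $(D)$ can be checked without knowing $h$. Put $k(y)=y\int_0^\infty s^{-1}p_s(y)\,ds$. Differentiating Fristedt's formula in $\beta$ gives $xh'(x)=(k*dh)(x)$. Consequently $x(m*dh)(x)=(\hat m*dh)(x)$, where $\hat m(y)=ym(y)+\int_0^ym(y-z)k(z)\,dz$. So it suffices that $\hat m(y)=o(k(y))$ as $y\to0+$. Consider for instance the variance gamma process, for which
\[p_s(y)=\frac1{\Gamma(s)}\int_0^\infty\frac{e^{-y^2/4u}}{\sqrt{4\pi u}}\,u^{s-1}e^{-u}\,du\,.\]
It satisfies $(H_1')$ but not $(H_1)$. For $s\le1/4$ and $0<y<1$, $p_s(y)$ is comparable to $sy^{2s-1}$, and $k(y)$ is comparable to $1/\log(1/y)$ near $0$. For $s_1\le1/4$ we can take $m(y)=Cy^{2s_1-1}$. Then $\hat m(y)=O(y^{2s_1})$, so (\ref{rel}) holds.

\medskip

We now turn to large times. The function $\beta\mapsto\log\e(e^{-\beta X_1})\in(-\infty,\infty]$ is lower semicontinuous on $[0,\infty)$, strictly convex where it is finite, and tends to infinity. Let $\theta\ge0$ be the point where it attains its minimum, and let $-\lambda\le0$ be this minimum. We have $\theta>0$ if and only if $\e(e^{-\beta X_1})<\infty$ for some $\beta>0$ and $0<\e(X_1)\le\infty$. Otherwise $\theta=\lambda=0$. Define
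\begin{equation}\label{w}
W(x)=\int_{[0,\infty)\times[0,x]}e^{\lambda s+\theta(x-z)}\,g(ds,dz)\,,\qquad
w(x)=\int_0^\infty e^{\lambda s}q_s^*(x)\,ds+\theta W(x)\,.
\end{equation}
Thus $W(x)={\tt d}^*+\int_0^xw(y)\,dy$. If $\theta=0$ then $w=h'$, and if $\theta>0$ then $w>h'$. Up to a constant factor, $W$ is the function $V$ of \cite{ds}.

\begin{theorem}\label{T3}
Assume $(H_1')$ and let $x_0>0$. Then $h'\le w\le Ch'$ on $(0,x_0]$ for some constant $C$, and
\[\lim_{t\to\infty}\frac{f_t(x)}{N(t)\,w(x)}=1\,,\qquad\mbox{uniformly in $x\in(0,x_0]$.}\]
\end{theorem}

\noindent So the conclusion of Theorem 2 in \cite{cm} holds if and only if $\theta=0$. This covers all oscillating processes, all processes drifting to $-\infty$, and all processes without negative exponential moments. In the remaining case, the order of magnitude can be read from the law of $X_t$.

\begin{corollary}\label{C1}
Assume $(H_1')$. As $t\to\infty$, we have $N(t-s)/N(t)\to e^{\lambda s}$ for all $s\ge0$, and $\p(\overline X_t\le x)\sim N(t)W(x)$ uniformly in $x\in(0,x_0]$. If $\theta>0$, then $\Lambda:=\int_{[0,\infty)}e^{\lambda u}\cN(du)$ is finite and, uniformly in $x\in(0,x_0]$,
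\[f_t(x)\sim\Lambda\,w(x)\,\frac{\p(X_t<0)}t\,.\]
\end{corollary}

\noindent For such processes, the formula of Denisov and Shneer is therefore valid without their two hypotheses, and at the level of densities. Next we state the two-sided estimates, which were obtained in Theorem 3 of \cite{cm} under Spitzer's condition.

\begin{theorem}\label{T4}
Assume $(H_1)$ and that $p_t(y)>0$ for all $t>0$ and $y\ge0$. For all $x_0,t_0>0$ there are $c_1,c_2>0$ such that
\[c_1N(t)h'(x)\le f_t(x)\le c_2N(t)h'(x)\,,\qquad 0<x\le x_0\,,\ t\ge t_0\,.\]
\end{theorem}

\noindent Positivity is part of the setting of \cite{cm}. It is only used for the lower bound, which fails when $t-X_t$ is a subordinator, since then $f_t(x)=0$ for $x>t$.

Our last result shows that $(H_1')$ cannot be dropped from Theorem \ref{T3}, and that $(H_1')$ alone is not enough for the behaviour at $0$.

\begin{proposition}\label{P2}
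\begin{enumerate}
\item There is a process satisfying $(H_0)$ such that, for all $t>0$,
\begin{equation}\label{bad}
\operatorname*{ess\,lim\,inf}_{x\to0+}\frac{f_t(x)}{h'(x)}=0\,.
\end{equation}
\item For each $T>0$, there is a process satisfying $(H_0)$ and $(H_1')$ such that $(\ref{bad})$ holds for all $t\le T$.
\end{enumerate}
\end{proposition}

\section{Proofs}\label{proofs}

We first prove Theorem \ref{T3}, since it provides the uniformity in time in the other theorems. Throughout, $x_0>0$ is fixed and $0<x\le x_0$. The positive constants $C$ and $c$ may change from line to line and do not depend on $x$, $t$ or the truncation parameter $K$.

Let $A_t$ and $B_t$ be nonnegative quantities which may depend on further parameters. We write $A_t\preceq B_t$ if for each $\eps>0$ there is $c>0$ such that $A_t\le(1+\eps)B_t+e^{-ct}$ for all large $t$, uniformly in the parameters. We write $A_t\simeq B_t$ if moreover $B_t\preceq A_t$. These relations are transitive and are preserved by averaging over the parameters. The next lemma is a form of the ratio limit theorems of Chung and Erd\H os \cite{ce} and Stone \cite{st}. We include a proof.

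\begin{lemma}\label{stone}
Let $X$ be a L\'evy process such that $X_{t_1}$ has a continuous density, and put $P_t\phi(z)=\e(\phi(z+X_t))$. For every $R>0$, we have $P_{t+s}\phi(z)\simeq P_t\phi(0)$, uniformly over $|s|,|z|\le R$ and Borel functions $\phi:\R\to[0,1]$.
\end{lemma}

\begin{proof}
The density of $X_{t_1}$ is bounded away from $0$ on some interval $[y_0-2\eta,y_0+2\eta]$. For $|z|\le\eta$, the uniform law on $[y_0+z-\eta,y_0+z+\eta]$ thus has a density $\chi_z\le C$ with respect to the law of $X_{t_1}$. Let $\xi_i=X_{it_1}-X_{(i-1)t_1}$ and $j=\lfloor t/t_1\rfloor$. By exchangeability,
\[\frac1{2\eta}\int_{-\eta}^\eta P_{t-t_1}\phi(y_0+z+y)\,dy=\e\big(\chi_z(\xi_1)\phi(X_t)\big)=\e\Big(\phi(X_t)\,\frac1j\sum_{i=1}^j\chi_z(\xi_i)\Big)\simeq P_t\phi(0)\,.\]
The last step follows from Hoeffding's inequality, as the variables $\chi_z(\xi_i)$ are independent and bounded, with mean $1$.

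The left hand side is unchanged when $(z,\phi)$ is replaced by $(0,\phi(z+\cdot))$. Hence $P_t\phi(z)\simeq P_t\phi(0)$ for $|z|\le\eta$, and by iteration for $z$ in any bounded set. Inserting this in the left hand side gives $P_{t-t_1}\phi(0)\simeq P_t\phi(0)$. For $0\le s\le t_1$ and any $R'$,
\[P_{t+s}\phi(0)\ge\p(|X_s|\le R')\inf_{|z|\le R'}P_t\phi(z)\,,\]
and the probability is close to $1$, uniformly in $s$, when $R'$ is large. Therefore $P_t\phi(0)\preceq P_{t+s}\phi(0)\preceq P_{t+t_1}\phi(0)\preceq P_t\phi(0)$. The lemma follows by iteration.
\end{proof}

Under $(H_1')$ we set $\bar p(r)=\max_{0\le y\le x_0}p_r(y)$ for $r\ge t_1$. Inequality (\ref{sub}) below plays the role of the convolution equivalence assumed in \cite{ds}, but it is always true.

\begin{proposition}\label{marg}
Assume $(H_1')$. As $t\to\infty$, locally uniformly in $s$ and $y$,
\begin{equation}\label{ratio}
\frac{\varrho(t-s)}{\varrho(t)}\to e^{\lambda s}\,,\qquad\frac{p_t(y)}{\varrho(t)}\to\theta e^{\theta y}\,.
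\end{equation}
Moreover, there is $L\ge t_1$ such that $\bar p(r)\le C\varrho(r)$ for $r\ge L$, and
\begin{equation}\label{sub}
\int_K^t\frac{\bar p(r)}r\,\varrho(t-r)\,dr\le\frac C{\sqrt K}\,\varrho(t)\,,\qquad t\ge K\ge L\,.
\end{equation}
\end{proposition}

\begin{proof}
Let $\tilde\p$ be the Esscher transform of $\p$, with density $e^{\lambda t-\theta X_t}$ up to time $t$. Under $\tilde\p$, $X$ is a L\'evy process with the same Gaussian coefficient, L\'evy measure $\tilde\nu(dz)=e^{-\theta z}\nu(dz)$ and densities $\tilde p_t(y)=e^{\lambda t-\theta y}p_t(y)$. Its exponent satisfies $\operatorname{Re}\tilde\Psi\ge e^{-\theta}(\operatorname{Re}\Psi-2\nu(|z|>1))$. So $\tilde p_{t_2}$ is bounded and continuous for some $t_2$, and Lemma \ref{stone} applies under $\tilde\p$.

Put $\phi_0(y)=e^{\theta y}\mathbf 1_{\{y<0\}}$ and $\tilde\varrho(t)=e^{\lambda t}\varrho(t)$. Then
\[\tilde\e(\phi_0(X_t-z))=e^{\lambda t-\theta z}\,\p(X_t<z)\,,\qquad\tilde\e(\phi_0(X_t))=\tilde\varrho(t)\,.\]
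Chernoff's theorem, which requires no moment assumption (\cite{ba}, Theorem 3.1), states that $t^{-1}\log\varrho(t)\to\inf_{\beta\ge0}\log\e(e^{-\beta X_1})=-\lambda$ along the integers. This extends to real $t$ by supermultiplicativity. Thus
\begin{equation}\label{cher}
\log\tilde\varrho(t)=o(t)\,,
\end{equation}
and exponentially small terms are negligible with respect to $\tilde\varrho(t)$.

Lemma \ref{stone} with $\phi=\phi_0$ now gives the first limit in (\ref{ratio}), and also $\p(X_t<1)/\varrho(t)\to e^\theta$. With $\phi$ a multiple of $\tilde p_{t_2}(-\,\cdot)$, it gives
\begin{equation}\label{flat}
\tilde p_t(y)\simeq\tilde p_t(0)\,,\qquad\mbox{for $y$ in a bounded set.}
\end{equation}
Since $\int_0^1e^{\theta y}\tilde p_t(y)\,dy=e^{\lambda t}\p(0<X_t<1)=(e^\theta-1+o(1))\tilde\varrho(t)$, we get $\tilde p_t(y)/\tilde\varrho(t)\to\theta$. This is the second limit in (\ref{ratio}), and it implies that $\bar p(r)\le C\varrho(r)$ for large $r$.

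To prove (\ref{sub}), let $t=r+v$ with $r$ large and $v>0$, and let $I=[-1,0]$. By (\ref{flat}), $e^{\lambda r}\bar p(r)\le C(\tilde\p(X_r\in I)+e^{-cr})$. We have $\phi_0(y')\le e^\theta\phi_0(y+y')$ for $y\in I$, and $\tilde\varrho(v)\le\tilde\varrho(t)/\tilde\varrho(r)$. Together with (\ref{cher}), this yields
\begin{equation}\label{step}
e^{\lambda t}\bar p(r)\varrho(v)\le C\,\tilde\e\big(\phi_0(X_t);\,X_r\in I\big)+Cr^{-1/2}\tilde\varrho(t)\,.
\end{equation}
We claim that
\begin{equation}\label{anti}
\tilde\e\big(\phi_0(X_t);\,X_r\in I\big)\le C(r\wedge v)^{-1/2}\tilde\varrho(t)+e^{-ct}\,.
\end{equation}
If $\nu=0$, then given $X_t$ the variable $X_r$ is Gaussian with variance $c\,rv/t\ge c(r\wedge v)/2$, and (\ref{anti}) follows.

Otherwise, choose a half line $B$ at positive distance from $0$ with $\tilde\nu(B)>0$. Let $M_s$ be the number of jumps in $B$ up to time $s$. Condition on $M_t$, on the successive sizes of these jumps, and on the process with these jumps removed. This determines $X_t$, while $M_r$ is binomial with parameters $M_t$ and $r/t$. The variable $X_r$ is then a monotone function of $M_r$, with steps bounded away from $0$. So $X_r\in I$ for a bounded number of values of $M_r$, each of which has probability at most $C(M_t\,rv/t^2)^{-1/2}$. Outside an event of probability at most $e^{-ct}$ we have $M_t\ge\tilde\nu(B)t/2$, and (\ref{anti}) follows again.

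From (\ref{cher}), (\ref{step}) and (\ref{anti}), there is $L$ such that
\[\bar p(r)\varrho(t-r)\le C\big(r\wedge(t-r)\big)^{-1/2}\varrho(t)\,,\qquad t>r\ge L\,.\]
It remains to note that $\int_K^tr^{-1}(r\wedge(t-r))^{-1/2}\,dr\le5K^{-1/2}$.
\end{proof}

With $L$ as in Proposition \ref{marg}, we set
\[a(t)=tN(t)\,,\qquad b_t(y)=\int_{[0,t-L]}p_{t-u}(y)\,\cN(du)\,,\]
where $b_t=0$ for $t<L$. By (\ref{acN}), $b_t(y)\le Ca(t)$ for all $t>0$ and $y\in[0,x_0]$.

\begin{lemma}\label{tail}
Assume $(H_1')$. As $t\to\infty$, uniformly for $s\ge0$ in a bounded set and $y\in[0,x_0]$,
\begin{equation}\label{ratioa}
\frac{a(t-s)}{a(t)}\to e^{\lambda s}\,,\qquad\frac{b_t(y)}{a(t)}\to\theta e^{\theta y}\,.
\end{equation}
Moreover, there are $K_0$ and $T_0$ such that, for $K\ge K_0$ and $t\ge K\vee T_0$,
\begin{equation}\label{tails}
\int_K^t\frac{a(t-s)}{a(t)}\,q_s^*(x)\,ds\le\frac{C\,h(x)}{\sqrt K}\,,\qquad
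\int_K^\infty e^{\lambda s}q_s^*(x)\,ds\le\frac{C\,h(x)}{\sqrt K}\,.
\end{equation}
\end{lemma}

\begin{proof}
By (\ref{keyN}), for each fixed $\ell>0$, the range $t-u<\ell$ contributes at most $\ell a(t)/t$ to the integral (\ref{acN}). Hence, as $t\to\infty$,
\[a(t-s)\sim\int_{[0,t-s-\ell]}\varrho(t-s-u)\,\cN(du)\,,\qquad a(t)\sim\int_{[0,t-s-\ell]}\varrho(t-u)\,\cN(du)\,.\]
By (\ref{ratio}), the ratio of the integrands is uniformly close to $e^{\lambda s}$ when $\ell$ is large. This gives the first limit. Likewise, the range $L\le t-u<\ell$ contributes at most $C\ell a(t)/t$ to $b_t(y)$, and on the remaining range $p_{t-u}(y)/\varrho(t-u)$ is close to $\theta e^{\theta y}$. This gives the second limit.

Convolving (\ref{sub}) with $\cN$ and using (\ref{acN}), we obtain
\begin{equation}\label{suba}
\int_K^t\frac{\bar p(r)}r\,a(t-r)\,dr\le\frac C{\sqrt K}\,a(t)\,,\qquad t\ge K\ge L\,.
\end{equation}
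Let $G_t(x)=\int_{[0,t)}a(t-u)\,g(du,[0,x])$. It is finite, because $a(r)\le\cN([0,r])$. For $s\ge2L$, Lemma \ref{key} gives
\[q_s^*(x)\le\frac2s\int_{[0,s/2]}\bar p(s-u)\,g(du,[0,x])\,.\]
Put $r=s-u\in[s/2,s]$. For $t\ge K\ge2L$, it follows from (\ref{suba}) that
\begin{equation}\label{loop}
\begin{split}
\int_K^ta(t-s)q_s^*(x)\,ds&\le2\int_{[0,t-K/2]}g(du,[0,x])\int_{K/2}^{t-u}\frac{\bar p(r)}r\,a(t-u-r)\,dr\\
&\le CK^{-1/2}G_t(x)\,.
\end{split}
\end{equation}
Integrating this bound in the space variable and using (\ref{g}), we get
\[G_t(x)\le h(x)\sup_{s\le K}a(t-s)+Cx_0K^{-1/2}G_t(x)\,.\]
Fix $K_0\ge2L$ such that $Cx_0K_0^{-1/2}\le1/2$. Then (\ref{ratioa}) shows that $G_t(x)\le Ca(t)h(x)$ for all large $t$. So (\ref{loop}) gives the first bound in (\ref{tails}). The second one follows from Fatou's lemma.
\end{proof}

\begin{lemma}\label{pos}
Assume $(H_1')$. For each $\ell>0$, there is $T$ such that $p_s(y)$ is bounded away from $0$ on $[T,T+\ell]\times[0,x_0]$. Moreover, $h\le Ch'$ on $(0,x_0]$.
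\end{lemma}

\begin{proof}
The density $p_{t_1}$ is positive on an open interval $I$, and the support of $X_1$ contains points $y_-<0<y_+$. Hence $p_{jt_1+i}$ is positive on the intervals $jI+iy_\pm$, for all integers $j\ge1$ and $i\ge0$. Given $R$, take $j$ large and then choose $i$ and the sign so that this interval contains $[-R,R]$. We obtain $T$ such that $p_T\ge c$ on $[-R,R]$. If $R$ is such that $\p(|X_s|\le R-x_0)\ge1/2$ for all $s\le\ell$, then $p_{T+s}\ge c/2$ on $[0,x_0]$ for these $s$. This is the first assertion.

By (\ref{tails}), we can fix $K$ such that $g([0,K]\times[0,x])\ge h(x)/2$ for all $x\le x_0$. Take $\ell=K+1$. Then (\ref{ac}) shows that $q_s^*(x)$ is at least a constant multiple of $h(x)$ for $s\in[T+K,T+K+1]$, and we integrate in $s$.
\end{proof}

\noindent{\it Proof of Theorem $\ref{T3}$.} Clearly $w\ge h'$. By (\ref{g}) and (\ref{tails}), the range $s>K$ contributes at most $CK^{-1/2}h(x)$ to the two integrals in (\ref{w}). With $K=K_0$ and Lemma \ref{pos}, this gives $w\le Ch'$.

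By Lemma \ref{key}, for all $r>0$,
\[(r-L)\,q_r^*(x)\le\int_{[0,r-L]\times[0,x]}p_{r-s}(x-z)\,g(ds,dz)\le r\,q_r^*(x)\,,\]
the case $r\le L$ being trivial. Take $r=t-u$, add $u\,q^*_{t-u}(x)$ to the three terms, and integrate with respect to $\cN(du)$ on $[0,t)$. Since $u\,\cN(du)=a(u)\,du$, we obtain
\begin{equation}\label{sand}
(t-L)f_t(x)\le\int_0^ta(t-s)q_s^*(x)\,ds+\int_{[0,t)\times[0,x]}b_{t-s}(x-z)\,g(ds,dz)\le tf_t(x)\,.
\end{equation}
Denote the middle term by $D_t(x)$, and split both integrals at $s=K\ge K_0$. By (\ref{tails}) and the bound $b_r\le Ca(r)$, the range $s>K$ contributes at most $CK^{-1/2}a(t)h(x)$. By (\ref{ratioa}), the contribution of $s\le K$, divided by $a(t)$, is
\[\int_0^Ke^{\lambda s}q_s^*(x)\,ds+\theta\int_{[0,K]\times[0,x]}e^{\lambda s+\theta(x-z)}\,g(ds,dz)+o(1)\,\big(h'(x)+h(x)\big)\,,\]
where $o(1)$ tends to $0$ as $t\to\infty$, uniformly in $x$. As $h\le Ch'\le Cw$, we conclude that
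\[\left|\frac{D_t(x)}{a(t)}-w(x)\right|\le\big(o(1)+CK^{-1/2}\big)\,w(x)\,.\]
Since $K$ is arbitrary and $f_t/N(t)=tf_t/a(t)$, the theorem follows from (\ref{sand}). \hfill$\Box$

\medskip

\noindent{\it Proof of Corollary $\ref{C1}$.} The first assertion is contained in (\ref{ratioa}). The second one follows from Theorem \ref{T3} by integration, the atom at $0$ being given by (\ref{law}).

Suppose that $\theta>0$. Then $\varrho(r)\le C\bar p(r)$ for large $r$, by (\ref{ratio}). We argue as in (\ref{loop}), using (\ref{keyN}) and (\ref{sub}). For $K$ large and $t\ge K$,
\[\int_K^t\varrho(t-s)N(s)\,ds\le2\int_{[0,t-K/2]}\cN(du)\int_{K/2}^{t-u}\frac{\varrho(r)}r\,\varrho(t-u-r)\,dr\le\frac C{\sqrt K}\,a(t)\,.\]
Hence $(1-CK^{-1/2})a(t)\le\int_{[0,K]}\varrho(t-u)\,\cN(du)\le a(t)$. Divide by $\varrho(t)$, and let $t\to\infty$ and then $K\to\infty$. This shows that $\Lambda<\infty$ and $a(t)/\varrho(t)\to\Lambda$. We conclude by Theorem \ref{T3}. \hfill$\Box$

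\medskip

Two observations will be used in the next three proofs. First, by Theorem \ref{T3}, for each $\eps>0$ there is $T$ such that
\begin{equation}\label{cauchy}
\left|\frac{f_t(x)}{N(t)}-\frac{f_T(x)}{N(T)}\right|\le\eps\,h'(x)\,,\qquad t\ge T\,,\ x\le x_0\,.
\end{equation}
Secondly, by (\ref{f}), for $0<\delta<t_0\le t\le T$,
\begin{equation}\label{dec}
f_t(x)-N(t)h'(x)=E_{t,\delta}(x)+\int_{[0,t-\delta)}q^*_{t-u}(x)\,\cN(du)-N(t)\int_\delta^\infty q_s^*(x)\,ds\,,
\end{equation}
where $E_{t,\delta}(x)=\int_0^\delta(N(t-s)-N(t))q_s^*(x)\,ds$. We have $0\le E_{t,\delta}\le\omega(\delta)h'$, and
\[\omega(\delta):=\sup_{t_0\le t\le T}\big(N(t-\delta)-N(t)\big)\to0\qquad\mbox{as $\delta\to0$.}\]

\medskip

\noindent{\it Proof of Theorem $\ref{T2}$.} Assume $(H_1')$ and $(D)$. By Lemma \ref{pos}, there is a time interval for which the function $m$ of $(D)$ is bounded away from $0$ on $(0,1)$. Hence $h=o(h')$.

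Let $K\ge K_0\vee T$ and let $m$ correspond to the interval $[\delta/2,K]$. Lemma \ref{key} gives $q_s^*(x)\le2\delta^{-1}(m*dh)(x)$ for $s\in[\delta,K]$ and $x<1$. Together with (\ref{tails}), this shows that the last two terms of (\ref{dec}) are $o(h'(x))$, uniformly in $t\in[t_0,T]$. Since $\delta$ is arbitrary and $N(t)\ge N(T)>0$, we obtain (\ref{rel}) with the supremum restricted to $[t_0,T]$. This restriction is removed by (\ref{cauchy}).

Conversely, let ${\tt d}=0$, so that $\int_0^\infty e^{-t}N(t)\,dt=1$. If (\ref{rel}) holds for all $t_0$, then (\ref{lap}) yields $\int_0^\infty e^{-s}q_s^*(x)\,ds\sim h'(x)$. Therefore $\int_\delta^\infty q_s^*(x)\,ds=o(h'(x))$ for all $\delta>0$. In particular, $g([0,\delta],dz)\ge\frac12dh(z)$ on a neighbourhood of $0$. By (\ref{ac}), for small $x$,
\[\int_\delta^\infty q_s^*(x)\,ds\ge\int_{[0,\delta]\times[0,x]}g(du,dz)\int_\delta^\infty\frac{p_r(x-z)}{r+u}\,dr\ge\frac14(v_\delta*dh)(x)\,,\]
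and the result follows. \hfill$\Box$

\medskip

\noindent{\it Proof of Theorem $\ref{T1}$.} In the first case, $(D)$ holds with constant functions $m$, and Theorem \ref{T2} applies.

We turn to the second case. Under $(H_1)$, Lemma \ref{key} and (\ref{tails}) show that for every $\delta>0$,
\begin{equation}\label{bdd}
\sup_{s\ge\delta}q_s^*(x)+\int_\delta^\infty q_s^*(x)\,ds\le C_\delta\,h(x)\,,\qquad g((\delta,\infty)\times[0,x])\le C_\delta\,x\,h(x)\,.
\end{equation}
So the probability measures $h(x)^{-1}\mathbf 1_{\{z\le x\}}g(ds,dz)$ converge weakly to $\delta_{(0,0)}$ as $x\to0$. For fixed $\eta>0$ and $u=t-\eta$, the middle term of (\ref{keyq}) is thus $(p_t(0)+o(1))h(x)$, locally uniformly in $t>\eta$. Letting $\eta\to0$, we obtain
\begin{equation}\label{entr}
\lim_{x\to0+}\frac{q_s^*(x)}{h(x)}=\varphi(s):=\frac{p_s(0)}s\,,\qquad\mbox{locally uniformly in $s>0$.}
\end{equation}
(The pointwise limit appears in Proposition 1 of \cite{cm}.) By Fatou's lemma, $\liminf_{x\to0}h'(x)/h(x)\ge J$. Since $h/h'$ does not tend to $0$, $J$ is finite.

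By (\ref{entr}) and (\ref{tails}), the sum of the last two terms of (\ref{dec}), divided by $h(x)$, converges uniformly in $t\in[t_0,T]$ to
\[\int_{[0,t-\delta)}\varphi(t-u)\,\cN(du)-N(t)\int_\delta^\infty\varphi(s)\,ds\,.\]
This differs from $N(t)\gamma(t)$ by at most $\omega(\delta)J$. As $h\le Ch'$, we obtain (\ref{rel2}) with the supremum restricted to $[t_0,T]$, for any $T$.

Now take $x_j\to0$ such that $h(x_j)/h'(x_j)\ge c>0$, and let $\eps$ and $T$ be as in (\ref{cauchy}). Applying what we have just proved at times $t\ge T$ and $T$ along this sequence, we get $|\gamma(t)-\gamma(T)|\le\eps/c$. So, for $t\ge T$, the expression in (\ref{rel2}) differs from its value at $T$ by at most $C\eps$. This proves (\ref{rel2}).

Finally, suppose that we are in the second case and that ${\tt d}=0$. Then
\[\int_0^tN(s)\gamma(s)\,ds=\int_0^t\varphi(s)\,\cN([0,t-s])\,ds-J\,\cN([0,t])\le-\cN([0,t])\int_t^\infty\varphi(s)\,ds\,,\]
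which is negative for small $t$, by Lemma \ref{pos}. Hence $\gamma(s)<0$ for some $s$, and (\ref{rel2}) shows that (\ref{old}) fails at time $s$. \hfill$\Box$

\medskip

\noindent{\it Proof of Theorem $\ref{T4}$.} For $t$ larger than some $T$, the upper bound follows from Theorem \ref{T3}. For $t\in[t_0,T]$, it follows from (\ref{dec}) with $\delta=t_0/2$, (\ref{bdd}) and Lemma \ref{pos}.

For the lower bound, note that $f_t(x)\ge N(t)\int_0^{t_0}q_s^*(x)\,ds$. By (\ref{bdd}), the ratio $g([0,t_0/4]\times[0,x])/h(x)$ tends to $1$ as $x\to0$. By monotonicity of its two terms, it is bounded away from $0$ on $(0,x_0]$. So is $p$ on $[t_0/4,t_0]\times[0,x_0]$. Hence (\ref{ac}) gives $q_s^*(x)\ge c\,h(x)$ for $s\in[t_0/2,t_0]$. Using (\ref{bdd}) once more,
\[h'(x)\le\int_0^{t_0}q_s^*(x)\,ds+Ch(x)\le C\int_0^{t_0}q_s^*(x)\,ds\,,\]
which completes the proof. \hfill$\Box$

\medskip

\noindent{\it Proof of Proposition $\ref{P1}$.} Condition $(H_1)$ is inherited from $S$, and ${\tt d}=0$ because $X$ enters $(-\infty,0)$ immediately. The event $\{X_s>0\}$ requires a jump of $Z$, and the density of $Z_s$ on $(0,\infty)$ is at most $1-e^{-s}$. So $p_s(y)\le s$ for $y\ge0$, and (\ref{ac}) gives $q_s^*(x)\le h(x)$. By (\ref{f}) and Lemma \ref{pos},
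\[\frac{f_t(x)}{h'(x)}\le C\int_0^tN(u)\,du\,,\qquad x\le x_0\,.\]
The right hand side tends to $0$ with $t$, whereas $N$ is positive and nonincreasing. \hfill$\Box$

\medskip

\noindent{\it Proof of Proposition $\ref{P2}$.} The idea is to build a process whose position, on certain small sets, reveals the elapsed time. Let $S$ be a driftless subordinator with L\'evy density $\pi$, and let $(\ell_j)$ be integers, chosen as follows.
\begin{itemize}
\item In case (1), $\pi(z)=(z\log(1/z))^{-1}\mathbf 1_{\{z<1/e\}}$ and $\ell_j=j$.
\item In case (2), $\ell_j=\ell\ge2T+3$ is constant and $\pi(z)=e^{-z}/(8(\ell+1)z)$.
\end{itemize}
In both cases $S_s$ is absolutely continuous (\cite{sa}, Theorem 27.7). Its density at $y$ equals $(s/y)\int z\pi(z)\,\p(S_s\in y-dz)$, which is at most $s/y$ since $z\pi(z)\le1$. Moreover, for each $j$,
\begin{equation}\label{small}
\p(S_{\ell_j+1}<\eps)\ge\eps^{1/7}\qquad\mbox{for all small $\eps$.}
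\end{equation}
In case (2), this is because $S_{\ell+1}$ has the gamma law with parameter $1/8$. In case (1), we exclude the jumps larger than $\eps/(2s)$ and apply Markov's inequality to the others, which gives $\p(S_s<\eps)\ge\frac12(\log(2s/\eps))^{-s}$.

Let $\Pi^{(j)}$ be Poisson processes with integer rates $R_j$, and let $Z$ be as in Proposition \ref{P1}, all these processes being independent. Define
\[V^{(j)}=\sum_{i\ge j}R_i^{-2}\Pi^{(i)}\,,\qquad Y=S+V^{(1)}\,,\qquad X=Y-Z\,.\]
The rates are chosen recursively. We require that $R_1\ge2$, $R_j\ge R_{j-1}^5$ and $(\ell_j+1)/R_j<R_{j-1}^{-2}$, and that $R_j$ be large enough for the lower bound below. In particular, $\e(V_s^{(j+1)})\le2sR_j^{-5}$. The process $X$ satisfies $(H_0)$, and in case (2) it inherits $(H_1')$ from $S$. Put
\[A_j=\big(\ell_j/R_j,\ \ell_j/R_j+R_j^{-4}\big)\,.\]

We first bound $dh(A_j)$ from below. We have $\overline X_s=Y_s$ if $Z_s=0$, so by (\ref{lap}),
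\[\int_{A_j}h'(x)\,dx\ge e^{-2(\ell_j+1)}\int_0^{\ell_j+1}\p(Y_s\in A_j)\,ds\,.\]
For $0<s\le\ell_j+1$, we have $Y_s\in A_j$ almost surely on the intersection of the independent events
\[\{\Pi_s^{(j)}=\ell_jR_j\}\,,\quad\{\Pi^{(i)}_{\ell_j+1}=0,\ i<j\}\,,\quad\{S_{\ell_j+1}<R_j^{-4}/2\}\,,\quad\{V^{(j+1)}_{\ell_j+1}<R_j^{-4}/2\}\,.\]
When $R_j$ is large, the last event has probability at least $1/2$, and
\[\int_0^{\ell_j+1}\p(\Pi_s^{(j)}=\ell_jR_j)\,ds=\frac1{R_j}\,\p\big(\Pi^{(j)}_{\ell_j+1}>\ell_jR_j\big)\ge\frac1{2R_j}\,.\]
With (\ref{small}), we get the lower bound $c_jR_j^{-11/7}$, where $c_j>0$ depends only on $\ell_j$ and $R_1,\dots,R_{j-1}$. So we can choose $R_j$ such that
\begin{equation}\label{low}
\int_{A_j}h'(x)\,dx\ge R_j^{-2}\,.
\end{equation}

Now fix $t$, with $t\le T$ in case (2), so that $\ell_j\ge2t+3$ for large $j$. Let $s\le t$. If $Y_s\in A_j$, then $\Pi_s^{(i)}=0$ for all $i<j$, and therefore $S_s+V_s^{(j)}\in A_j$. If moreover $V_s^{(j)}\le(\ell_j-1)/R_j$, then $S_s$ lies in an interval of length $R_j^{-4}$ which is determined by $V_s^{(j)}$ and contained in $[1/R_j,\infty)$. Hence
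\begin{align*}
\p(Y_s\in A_j)&\le tR_j^{-3}+\p\big(\Pi_t^{(j)}>(2t+1)R_j\big)+\p\big(V_t^{(j+1)}>1/R_j\big)\\
&\le tR_j^{-3}+e^{-R_j}+2tR_j^{-4}\,.
\end{align*}
Since the density of $Z_s$ on $(0,\infty)$ is at most $1$, it follows that $\p(X_s\in A_j)=O(R_j^{-3})$, uniformly in $s\le t$. The process $X$ increases between the jumps of $Z$. So $\overline X_t$ equals either $X_t$ or $X_{s-}$ for some jump time $s\le t$ of $Z$. By the compensation formula,
\[\int_{A_j}f_t(x)\,dx\le\p(X_t\in A_j)+\int_0^t\p(X_s\in A_j)\,ds=O(R_j^{-3})\,.\]
The intervals $A_j$ accumulate at $0$, so comparison with (\ref{low}) proves (\ref{bad}). \hfill$\Box$

\end{document}
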